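\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Automorphisms mapping a point into a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14Q20; Secondary 11U05, 14J50}
\keywords{automorphism, Kodaira dimension, Hilbert's tenth problem, undecidability}

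\begin{abstract}
Poonen constructed a smooth projective variety $X$ and a point $x$ for which no algorithm decides whether a given subvariety meets the orbit of $x$ under $\Aut X$. We show that in each dimension $n \ge 3$, such a variety exists with Kodaira dimension $\kappa$ if and only if $\kappa \le n-2$. The subvarieties may be restricted to one pencil of plane conics, and if $\kappa \ge 1$, then $X$ may be taken to be minimal.
\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{T:main}
For $n \ge 3$ and $\kappa \in \{-\infty,0,1,\ldots,n\}$, the following are equivalent.
\begin{enumerate}
\item[(a)] There exist a nice complex variety $X$ of dimension $n$ and Kodaira dimension $\kappa$, and a closed point $x \in X$, such that no algorithm decides which nice subvarieties $Z \subseteq X$ meet the orbit $(\Aut X)x$.
\item[(b)] $\kappa \le n-2$.
\end{enumerate}
\end{theorem}
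\noindent
Following \cite{Po11}, we call a variety \defi{nice} if it is smooth, projective, and geometrically integral. The pair $(X,x)$ comes with a fixed, sufficiently large, finitely generated field of definition $K \subset \C$. The input $Z$ is given by equations over a finitely generated extension of $K$.

Poonen \cite[Theorems 1.1 and 1.2]{Po11} proved undecidability for a blowup of an abelian variety of large, unspecified dimension; thus $\kappa=0$ in his example. He also observed that the problem is decidable for varieties of general type. Theorem~\ref{T:main} locates the boundary between these two results.

The implication (b)$\Rightarrow$(a) follows by taking a noncomputable set $\calA$ in the next theorem.

\begin{theorem}\label{T:conics}
Let $n \ge 3$ and $\kappa \le n-2$, and let $\calA \subseteq \Z$ be computably enumerable. There exist a nice $\Q$-variety $X$ of dimension $n$ and Kodaira dimension $\kappa$, a number field $K$, a subvariety $P \simeq \PP^2_K$ of $X_K$, a point $x \in P(K)$, and smooth conics $Z_m \subset P$ with equations depending affine-linearly on $m \in \Z$, such that
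\[
Z_m \text{ meets } (\Aut X_\C)x \quad\Longleftrightarrow\quad m \in \calA.
\]
For $n=3$, we may also arrange that $\Aut X=\Aut X_\C$.
\end{theorem}

These varieties are blowups, as is Poonen's. But the boundary is attained by minimal varieties too:

\begin{theorem}\label{T:minimal}
If $1 \le \kappa \le n-2$, then the first assertion of Theorem~\ref{T:conics} holds with a nice $K$-variety $X$ whose canonical class is nef.
\end{theorem}

The implication (a)$\Rightarrow$(b) holds in every dimension:

\begin{theorem}\label{T:decidable}
Let $X$ be a nice complex variety of Kodaira dimension at least $\dim X-1$, and let $x \in X$. Then there is an algorithm deciding which subvarieties of $X$ meet $(\Aut X)x$.
\end{theorem}

As in \cite{Po11}, the undecidability comes from Hilbert's tenth problem, read off from an orbit in an exceptional divisor. We use the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma70}: every computably enumerable $\calA \subseteq \Z$ has the form
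\[
\calA=\{m : f(m,\vec z)=0 \text{ for some } \vec z \in \Z^l\}
\]
for an integer polynomial $f$. Poonen spends one dimension on each unknown. We instead store all the unknowns in one element of a number field of large degree, so that a group of translations of a plane suffices. For Theorem~\ref{T:conics}, this group is produced from high-order jets of automorphisms of a single K3 surface. The use of blowups to cut out subgroups defined by jet conditions goes back to Lesieutre \cite{Le18} and, for Kummer surfaces, to Dinh and Oguiso \cite{DO19}.

\begin{remark}
This paper does not treat surfaces of Kodaira dimension at most $0$. Our $x$ and $Z_m$ are defined over a number field, whereas Poonen's are defined over $\Q$. The algorithm in Theorem~\ref{T:decidable} depends on $(X,x)$, and we do not claim that it can be computed from them.
\end{remark}

\begin{remark}
Bell \cite{Be26} has proved a related result for a fixed endomorphism $\phi$ of $\Aff^{17}$ and a fixed positive-dimensional subvariety $Y$: it is undecidable whether some $\phi^k(Y)$ meets a given closed set. His $\phi$ is not an automorphism.
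\end{remark}

\section{Subgroups of the plane meeting a parabola}

Fix a computably enumerable set $\calA \subseteq \Z$. The group of translations in Section~\ref{S:blowups} will be known only up to finite index and inversion of finitely many primes. So we need equations that are insensitive to these changes.

\begin{lemma}\label{L:H10}
There exist quadratic forms $Q_1,\ldots,Q_s \in \Z[x_1,\ldots,x_r]$ with the following property. For each $M \ge 1$ there are $c_k,c_k' \in M\Z$ such that the system
\[
Q_k(\vec x)=c_k+mc_k' \qquad (1 \le k \le s)
\]
has a solution in $M\Z^r$ if $m \in \calA$, and has no solution in $\Z[1/M]^r$ if $m \in \Z - \calA$.
\end{lemma}

\begin{proof}
We detect integrality with ternary forms, in the manner of \cite{Ro49}. Given $M$, choose a finite set $\Sigma$ of primes, of even cardinality, containing $2$ and all primes dividing $M$. Let $D$ be the product of the odd primes in $\Sigma$. Choose $a,b \in \Z$ such that the quaternion algebra $(a,b)_\Q$ is ramified exactly at $\Sigma$.

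A nonzero rational number is the square $au^2+bv^2-abw^2$ of a pure quaternion if and only if it is a nonsquare in $\Q_p$ for all $p \in \Sigma$. For $z \in \Q$ and $p \in \Sigma$, the number $z^2+2/D$ is a nonsquare in $\Q_p$ if and only if $z \in \Z_p$. Indeed, if $z \in \Z_p$, then either this number has odd valuation, or $p=2$ and it is $3$ modulo $4$. If $z \notin \Z_p$, then it lies in $z^2(1+4p\Z_p)$.

Let $f$ define $\calA$ as in the introduction, and consider the system
\begin{align*}
f(m,\vec z)&=0,\\
d_i^2(Dz_i^2+2)&=D(au_i^2+bv_i^2-abw_i^2) && (1 \le i \le l),\\
d_i&=1+e_{i1}^2+e_{i2}^2+e_{i3}^2+e_{i4}^2 && (1 \le i \le l).
\end{align*}
If $m \in \calA$, it has an integer solution. Conversely, any solution over $\Z[1/M]$ has $d_i \ne 0$, so $\vec z \in \Z^l$ and $m \in \calA$.

Now regard $m,a,b,D$ as unknowns, and add four equations prescribing their values. Only the right sides of these four equations depend on $M$ or $m$. Reduce all degrees to at most $2$ by introducing unknowns for products. Finally, homogenize with a new unknown $x_1$ and add the equation $x_1^2=M^2$, writing each of the four equations $y=c$ as $x_1y=M^2c$. An integer solution $\vec y$ of the old system gives the solution $M(1,\vec y)$ of the new one. A solution of the new system over $\Z[1/M]$ gives one of the old upon division by $x_1=\pm M$.
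\end{proof}

Call a subgroup $\Lambda$ of a finite-dimensional $\Q$-vector space $V$ a \defi{quasi-lattice} if it spans $V$ and lies in a finitely generated $\Z[1/M]$-submodule for some $M$. The intersection of a quasi-lattice with a subspace is a quasi-lattice in that subspace.

\begin{lemma}\label{L:parabola}
There exist a number field $K$ and a $\Q$-subspace $V \subseteq K^2$ such that:
\begin{enumerate}
\item[(i)] The second projection $V \to K$ is surjective but not injective.
\item[(ii)] For each quasi-lattice $\Lambda \subset V$ there are $\delta,\delta' \in K$ such that, for $m \in \Z$, the parabola $\eta=\xi^2+\xi-\delta-m\delta'$ meets $\Lambda$ if and only if $m \in \calA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q_1,\ldots,Q_s$ from Lemma~\ref{L:H10}. Let $\theta$ be a root of $t^{3^{r+s+1}}-2$, let $K=\Q(\theta)$, and put $\theta_i=\theta^{3^i}$ for $1 \le i \le r+s$. The $\theta_i$ and the $\theta_i\theta_j$ for $i \le j$ are distinct members of the power basis of $K$. Hence there are $\Q$-linear maps $\lambda_k \colon K \to \Q$ such that every $\xi=\sum x_i\theta_i$ with $x_i \in \Q$ satisfies
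\[
\lambda_k(\xi^2)=Q_k(x_1,\ldots,x_r), \qquad \lambda_k(\xi)=x_{r+k} \qquad (1 \le k \le s).
\]
Define
\[
V=\Bigl\{(\xi,\eta) \in K^2 : \xi \in \sum \Q\theta_i \text{ and } \lambda_k(\eta)=\lambda_k(\xi) \text{ for all } k\Bigr\}.
\]
Every $\eta$ occurs, since the $x_{r+k}$ may be chosen freely. Also $(\theta_1,0) \in V$. This proves (i).

Given $\Lambda$, choose $M$ such that $V \cap M\Z[\theta]^2 \subseteq \Lambda \subseteq \Z[1/M,\theta]^2$. With $c_k,c_k'$ as in Lemma~\ref{L:H10}, put $\delta=\sum c_k\theta_{r+k}$ and $\delta'=\sum c_k'\theta_{r+k}$. The point of the parabola with $\xi=\sum x_i\theta_i$ lies in $V$ if and only if $Q_k(x_1,\ldots,x_r)=c_k+mc_k'$ for all $k$. If it lies in $\Lambda$, then all $x_i$ lie in $\Z[1/M]$, so $m \in \calA$. Conversely, if $m \in \calA$, take a solution in $M\Z^r$ and set $x_{r+k}=0$ for all $k$. The resulting point lies in $V \cap M\Z[\theta]^2 \subseteq \Lambda$.
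\end{proof}

The next lemma presents $V$ by conditions that blowups can impose. Keep $K$, $\theta$, $\theta_1$, and $V$ as above.

\begin{lemma}\label{L:interpolation}
For every sufficiently large $N$, there is a squarefree $q \in \Q[t]$ with $q(\theta)=1$ such that $p \mapsto (\theta_1p(\theta),p'(\theta))$ maps
\[
\Pi:=\{p \in \Q[t] : \deg p \le N \text{ and } q \text{ divides } p'\}
\]
isomorphically onto $V$.
\end{lemma}

\begin{proof}
Let $d=\dim V$, so $d>[K:\Q]$. There is a basis of $V$ consisting of $(\theta_1,0)$ and vectors $(\xi_k,\theta^k)$ for $0 \le k \le d-2$. To find one, lift the $\theta^k$ to $V$, and adjust the lifts with $k \ge [K:\Q]$ by elements of the kernel of $V \to K$.

If $\deg q=N+1-d$, then $\Pi$ has a basis consisting of $1$ and the polynomials $\int_0^t s^kq(s)\,ds$ for $0 \le k \le d-2$. So it suffices to find a squarefree $q$ of this degree satisfying
\[
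q(\theta)=1, \qquad \theta_1\int_0^\theta s^kq(s)\,ds=\xi_k \quad (0 \le k \le d-2).
\]
Try $q=F^{(d-1)}$, where $F \in \Q[t]$ has degree $N$ and is divisible by $t^{d-1}$. Integration by parts gives
\[
\int_0^\theta s^kq(s)\,ds=\sum_{i=0}^k(-1)^i\frac{k!}{(k-i)!}\,\theta^{k-i}F^{(d-2-i)}(\theta).
\]
These relations are triangular, so our conditions amount to prescribing $F(\theta),\ldots,F^{(d-1)}(\theta)$ in $K$. Equivalently, they prescribe $F$ modulo $\mu^d$, where $\mu$ is the minimal polynomial of $\theta$.

By the Chinese remainder theorem, the solutions form a coset $F_0+t^{d-1}\mu^d\,\Q[t]$. For large $N$, the resulting polynomials $q$ have no common zero in $\C$: they equal $1$ at the roots of $\mu$, and their value at any other point varies with $F$. By Bertini's theorem, a general one is squarefree.
\end{proof}

\section{Jets of automorphisms of a Kummer surface}

Let $E$ be the elliptic curve $y^2=x(x-1)(x-3)$. Its $j$-invariant is not an integer, so it has no complex multiplication. Its $2$-torsion points $e_0=0,e_1,e_2,e_3$ are rational. Let $S$ be the minimal resolution of $E^2/\{\pm1\}$, a K3 surface over $\Q$. Let $R_{ij} \subset S$ be the exceptional curve above $(e_i,e_j)$, and put $R=R_{00}$.

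\begin{lemma}\label{L:rational}
The group $\Aut S_\C$ is finitely generated and equals $\Aut S$.
\end{lemma}

\begin{proof}
Every complex projective K3 surface has finitely generated automorphism group \cite{St85}. The space $\NS(S_\C) \otimes \Q$ is spanned by the $R_{ij}$ and the images of $E \times 0$, $0 \times E$, and the diagonal. All of these are $(-2)$-curves defined over $\Q$.

An automorphism acting trivially on $\NS(S_\C)$ preserves each of these curves. It therefore lifts to the double cover branched along $\sum R_{ij}$, and so comes from an automorphism of $E^2$ preserving $0$, both axes, and the diagonal. That automorphism is $\pm1$. Thus $\Aut S_\C$ acts faithfully on $\NS(S_\C)$. An automorphism has the same action on $\NS(S_\C)$ as each of its conjugates under $\Aut(\C/\Q)$, so it is defined over $\Q$.
\end{proof}

Let $(a,b)$ be the local coordinates at $0 \in E^2$ obtained by integrating, on each factor, an invariant differential defined over $\Q$. In these coordinates, $\SL_2(\Z)$ acts linearly. The functions
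\[
t=b/a, \qquad w=a^2
\]
are analytic coordinates on $S$ along $R-\{\infty\}$. Their expansions along $R$ are defined over $\Q$, and $R$ is given by $w=0$.

An automorphism $g$ of $S$ preserving $R$ acts on the germ $(\C^2,0)/\{\pm1\}$ obtained by contracting $R$. It lifts, uniquely up to sign, to an automorphism of $(\C^2,0)$ commuting with $-1$. For $j \ge 2$, let $G_j$ be the group of those $g$ having a lift that agrees with the identity in degrees less than $2j-1$. Since lifts are odd, $G_2$ consists of all $g$ having a lift tangent to the identity. Also $\bigcap_j G_j=1$.

Each $g \in G_j$ multiplies the $2$-form $da \wedge db$ by a constant, which must be $1$. So the degree $2j-1$ part of its lift is divergence-free. It therefore equals $(-\partial h/\partial b,\partial h/\partial a)$ for a unique form $h$ of degree $2j$. Writing $h=a^{2j}p_g(t)$, we find
\begin{equation}\label{E:jet}
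g^*t=t+2j\,w^{j-1}p_g(t)+O(w^j), \qquad g^*w=w-2w^jp_g'(t)+O(w^{j+1}).
\end{equation}
By Lemma~\ref{L:rational}, $p_g$ lies in the space $\Q[t]_{\le 2j}$ of rational polynomials of degree at most $2j$. The map $g \mapsto p_g$ is a homomorphism on $G_j$ with kernel $G_{j+1}$. Let $\Lambda_j$ be its image.

\begin{lemma}\label{L:jets}
For infinitely many $j$, the group $\Lambda_j$ is a quasi-lattice in $\Q[t]_{\le 2j}$.
\end{lemma}

\begin{proof}
Fix $j$. For suitable $M$, the surface $S$, the curve $R$, a finite set of generators of $\Aut S$, and the coordinates $t,w$ modulo $w^{j+1}$ all spread out over $\Z[1/M]$. Then \eqref{E:jet} shows that $2j\Lambda_j \subseteq \Z[1/M][t]$. It remains to show that $\Lambda_j$ spans for infinitely many $j$.

The group $\SL_2(\Z)$ normalizes $G_j$ and acts irreducibly on binary forms of degree $2j$. So $\Lambda_j$ spans whenever it is nonzero. The commutator of two elements of $G_j$ lies in $G_{2j-1}$, and its form $h$ is, up to sign, the Poisson bracket of theirs. The bracket of $a^{2j}$ and $b^{2j}$ is nonzero, so $\Lambda_j \ne 0$ implies $\Lambda_{2j-1} \ne 0$. Thus it suffices to prove that $G_2 \ne 1$.

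Let $A_i$ and $A_j'$ be the images in $S$ of $e_i \times E$ and $E \times e_j$. The divisor
\[
\Phi=3A_0+2(R_{00}+R_{01}+R_{02})+A_0'+A_1'+A_2'
\]
has Kodaira type $\mathrm{IV}^*$, so it is a fiber of an elliptic fibration on $S$ (compare \cite{Og89}). The nine curves $R_{ij}$ with $i \ne 0$ and $j \ne 3$ are sections. The torsion of the Mordell--Weil group injects into the smooth locus $\G_a \times \Z/3\Z$ of $\Phi$, so it has order at most $3$. Hence there is a translation $g$ of infinite order. Replacing it by a power, we may assume that it preserves each component of $\Phi$.

Now $g$ fixes three points of $A_0$, so it fixes $A_0$ pointwise. Since translations preserve the $2$-form, $g|_R$ has derivative $1$ at $R \cap A_0$. It also fixes $R \cap A_0'$, so $g|_R$ is the identity. The linear part of a lift of $g$ is therefore a scalar matrix of determinant $1$. Hence $g \in G_2$.
\end{proof}

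\section{Blowups of the product of a Kummer surface and a curve}\label{S:blowups}

In this section we prove Theorem~\ref{T:conics} for $n=3$.

Let $B$ be a nice $\Q$-curve of genus $0$, $1$, or $2$, according as $\kappa$ is $-\infty$, $0$, or $1$. Choose it so that there is a nonempty finite set $\Sigma \subset B(\Q)$ preserved by no nontrivial automorphism of $B_\C$. In genus $0$, take five general points. In genus $1$, take $\{0,z,3z\}$ for a point $z$ of infinite order on a curve without complex multiplication. In genus $2$, take one non-Weierstrass point on a curve with only two automorphisms. Let $e \in \Q(B)$ have a simple zero at each point of $\Sigma$.

Take $K$, $\theta$, $\theta_1$, $V$ from Lemma~\ref{L:parabola}. Choose a large $j$ as in Lemma~\ref{L:jets}, and take $q$ and $\Pi$ from Lemma~\ref{L:interpolation} with $N=2j$. Let $T \subset \Qbar$ be a finite Galois-stable set containing $\theta$ and the roots of $q$. By adjoining many general rational numbers, we may assume that $\#T>2j$ and that no nontrivial element of $\PGL_2(\C)$ preserves $T$.

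Construct $X$ from $S \times B$ in three steps.
\begin{enumerate}
\item Blow up $R \times \Sigma$. Each exceptional divisor has a chart with coordinates $(t,u,e)$, where $u=w/e$.
\item For each $\tau \in T$, in each such chart, blow up $j-1$ points successively along the arc $t=\tau$, $u=1$, starting at $(\tau,1,0)$. The $k$th blowup has a chart $(y_k,z_k,e)$ with
\[
t=\tau+e^ky_k, \qquad u=1+e^kz_k.
\]
Here $(y_k,z_k)$ are affine coordinates on the exceptional plane, and the next center is their origin.
\item For each root $\tau$ of $q$, blow up the line $z_{j-1}=0$ in each of the last exceptional planes belonging to $\tau$.
\end{enumerate}
The centers are smooth and Galois-stable. So $X$ is a nice threefold over $\Q$ of Kodaira dimension $\kappa$.

By \eqref{E:jet}, if $g \in G_k$ with $2 \le k \le j$, then $g \times 1$ lifts through the first $k-1$ blowups of step (2). It acts on the resulting plane by
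\begin{equation}\label{E:translation}
(y_{k-1},z_{k-1}) \longmapsto \bigl(y_{k-1}+2k\,p_g(\tau),\; z_{k-1}-2p_g'(\tau)\bigr),
\end{equation}
where $p_g \in \Lambda_k$.

\begin{lemma}\label{L:aut}
The automorphisms of $X_\C$ are exactly the lifts of $g \times 1$ for $g \in G_j$ with $p_g \in \Pi$.
\end{lemma}

\begin{proof}
Since $q$ is squarefree, \eqref{E:translation} shows that an element $g \in G_j$ preserves the lines in step (3) if and only if $q$ divides $p_g'$. So the stated maps do lift.

Conversely, let $\sigma \in \Aut X_\C$. The space of regular $2$-forms on $X$ is spanned by the pullback of the $2$-form on $S$. The kernel of this form is tangent to the general fibers of $X \to S$, so $\sigma$ permutes those fibers. It therefore induces a birational self-map $g$ of $S$, which is an automorphism because $S$ is a K3 surface. The fibers of $X \to S$ are reducible exactly above $R$, so $g$ preserves $R$.

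Above $S-R$, we can write $\sigma(s,b)=(g(s),\beta_s(b))$ for a morphism $s \mapsto \beta_s$ from $S-R$ to a component of $\Aut B_\C$. That component is a point, a genus $1$ curve, or the affine variety $\PGL_2$. But $S$ has trivial Albanese variety, and $S-R$ has no nonconstant regular functions because $R^2<0$. So $\beta_s$ is a constant $\beta$. The map $g \times \beta$ preserves the locus $R \times \Sigma$ above which $X \to S \times B$ is not an isomorphism. Hence $\beta=1$.

At each stage of the construction, the union of the next centers is the locus above which the morphism from $X$ is not an isomorphism. By induction, $g \times 1$ preserves each of these unions. In particular, $g|_R$ preserves $T$, so it is the identity. The linear part of a lift of $g$ to $(\C^2,0)$ is then a scalar $c$. Since the points $(\tau,1,0)$ are fixed, $c^2=1$. Thus $g \in G_2$, and every individual center is preserved.

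Suppose that $g \in G_k$ with $2 \le k<j$. The origin of the plane in \eqref{E:translation} is a center, so $p_g(\tau)=0$ for all $\tau \in T$. Since $\#T>2k$, we get $p_g=0$, so $g \in G_{k+1}$. Hence $g \in G_j$, and the first sentence of the proof shows that $p_g \in \Pi$.
\end{proof}

Lemmas \ref{L:rational} and~\ref{L:aut} give $\Aut X=\Aut X_\C$. Let $P$ be the last exceptional plane belonging to $\tau=\theta$, above one point of $\Sigma$. It is defined over $K$, and step (3) does not alter it since $q(\theta)=1$. Give $P$ the affine coordinates
\[
\xi=\frac{\theta_1y_{j-1}}{2j}, \qquad \eta=-\frac{z_{j-1}}{2},
\]
and let $x$ be the origin. By Lemma~\ref{L:aut} and \eqref{E:translation},
\[
(\Aut X_\C)x=\{(\theta_1p(\theta),p'(\theta)) : p \in \Lambda_j \cap \Pi\}.
\]
By Lemmas \ref{L:interpolation} and~\ref{L:jets}, this is a quasi-lattice in $V$. Let $Z_m \subset P$ be the closure of the parabola given by Lemma~\ref{L:parabola}(ii). It is a smooth conic, and it meets the orbit if and only if $m \in \calA$.

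\section{Making the canonical class nef}\label{S:minimal}

In this section we prove Theorem~\ref{T:minimal} for $n=3$ and $\kappa=1$. We work over $\Qbar$; the construction then descends to a number field. Let $\omega$ be a primitive cube root of unity, and let $\OO=\Z[\omega]$.

\begin{lemma}\label{L:Eisenstein}
There exist a finitely generated $\OO$-module $\Lambda \subset \Qbar$ of rank at least $2$, and elements $\gamma,\delta,\delta' \in \Qbar^\times$, such that for $m \in \Z$ the parabola $\eta=\gamma(\xi^2+\xi-\delta-m\delta')$ meets $\Lambda \times \Lambda$ if and only if $m \in \calA$.
\end{lemma}

\begin{proof}
Denef \cite{De75} proved that $\Z$ is Diophantine over $\OO$. So $\calA$ is Diophantine over $\OO$ too. After reducing degrees and homogenizing, we obtain quadratic forms $Q_3,\ldots,Q_s$ over $\OO$ in $x_1,\ldots,x_r$ such that $m \in \calA$ if and only if
\[
x_1=1, \qquad x_2=m, \qquad Q_3(\vec x)=\cdots=Q_s(\vec x)=0
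\]
has a solution over $\OO$.

Let $\theta$ be a root of $t^{3^{r+1}}-2$, and put $\theta_i=\theta^{3^i}$ for $1 \le i \le r$. As in Lemma~\ref{L:parabola}, there are $\Q(\omega)$-linear maps $\lambda_k \colon \Q(\omega,\theta) \to \Q(\omega)$ such that, for $\xi=\sum x_i\theta_i$, the pair $(\lambda_k(\xi),\lambda_k(\xi^2))$ is $(x_k,0)$ if $k \le 2$, and is $(0,Q_k(\vec x))$ if $k \ge 3$. Let $W \subset \OO[\theta]$ be the set on which all the $\lambda_k$ vanish. Choose $\gamma$ of degree at least $4$ over $\Q(\omega,\theta)$, and put
\[
\Lambda=\Bigl(\sum \OO\theta_i\Bigr) \oplus \gamma W, \qquad \delta=\theta_1, \qquad \delta'=\theta_2.
\]

Consider the point $(\xi,\eta)$ of the parabola with $\xi=\sum x_i\theta_i+\gamma w \in \Lambda$. The coefficient of $\gamma^3$ in $\eta$ is $w^2$, so $\eta \in \Lambda$ forces $w=0$. When $w=0$, we have $\eta \in \Lambda$ if and only if every $\lambda_k$ vanishes on $\xi^2+\xi-\theta_1-m\theta_2$. This is the system above.
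\end{proof}

Let $E$ now be the elliptic curve with complex multiplication by $\OO$. Let $v=(v_1,\ldots,v_d)$ be an $\OO$-basis of $\Lambda$, viewed as a tangent vector at $0 \in E^d$.

\begin{lemma}\label{L:curve}
There is an $\omega$-invariant nice curve $B \subset E^d$ of genus at least $2$, passing through $0$ and tangent there to $v$, such that every morphism $B \to E$ sending $0$ to $0$ extends to a homomorphism $E^d \to E$.
\end{lemma}

\begin{proof}
Take the line bundle of the divisor $0 \times E^{d-1}$, linearized so that its canonical section is $\omega$-invariant. Let $L$ be its tensor product with the pullback of a high power of an ample bundle on $E^d/\langle\omega\rangle$.

By Serre vanishing on the quotient, invariant sections of $L$ can be prescribed independently at the finitely many fixed points of $\omega$, as follows. At those on $0 \times E^{d-1}$, the value is $0$ and the differential is arbitrary. At the others, the value is arbitrary. Prescribe $1$-jets at the fixed points for a $(d-1)$-tuple of invariant sections, so that the common zero locus is a smooth curve or empty near each fixed point, and is tangent to $v$ at $0$.

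The tuples with these jets form an affine space $U$. For a high enough power, their $2$-jets at any one non-fixed point are arbitrary. A $2$-jet defines a singular point of the zero locus in codimension $d+1$, and a singular point other than a node in codimension at least $d+2$. So the general zero locus is smooth, and outside a subset of $U$ of codimension at least $2$ the zero locus is a nodal curve. Since $L$ is ample, these curves are connected and have genus at least $2$.

Let $J$ be the Jacobian of the generic curve. The absolute Galois group of $\Qbar(U)$ acts on the group of geometric homomorphisms $J \to E$ through a finite quotient. At each codimension $1$ point of $U$, the reduction of $J$ is semistable. Inertia therefore acts unipotently on its Tate modules, and hence trivially on these homomorphisms. By purity and the simple connectedness of $U$, the whole Galois action is trivial.

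Thus a morphism from the geometric generic curve to $E$ sending $0$ to $0$ defines a rational map from the total space of the family to $E$. Away from the fixed points, this total space is an affine-space bundle over $E^d$. So the map factors through a rational map $E^d \dashrightarrow E$. This is a morphism sending $0$ to $0$, hence a homomorphism.

Finally, an abelian scheme over an integral $\Qbar$-variety has a closed fiber whose endomorphism ring is that of the geometric generic fiber \cite{No95,Ma96}. Apply this to the family of Jacobians times $E$, over the locus of smooth curves.
\end{proof}

Let $\omega$ act diagonally on $B \times E^2$. It acts as the scalar $\omega$ on the tangent space at each fixed point. Let $\widetilde X$ be the blowup at the fixed points, with exceptional divisor $F$. Then $X:=\widetilde X/\langle\omega\rangle$ is a nice threefold. (With $E$ in place of $B$, this is the Calabi--Yau threefold of \cite{Be83}.)

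The quotient map $\pi$ has ramification index $3$ along $F$, so $K_{\widetilde X}=\pi^*K_X+2F$. Comparing with the formula for a blowup shows that $\pi^*K_X$ is the pullback of $K_B$. Hence $K_X$ is nef, $X$ has Kodaira dimension $1$, and its Iitaka fibration is $X \to B/\langle\omega\rangle$.

Let $P \subset X$ be the exceptional plane above $(0,0)$. Let $(\xi,\eta) \in P$ denote the line spanned by the tangent vector $(v,\xi,\eta)$, and let $x$ be the origin.

\begin{lemma}\label{L:orbit}
We have $(\Aut X_\C)x \cap P=\Lambda \times \Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:curve}, the morphisms $f \colon B \to E^2$ with $f(0)=0$ are $\omega$-equivariant, and the vectors $df(v)$ fill out $\Lambda \times \Lambda$. The automorphism $(b,a) \mapsto (b,a+f(b))$ induces an automorphism of $X$ sending $x$ to $df(v)$. This proves one inclusion.

Conversely, suppose that $\sigma \in \Aut X_\C$ and $\sigma x \in P$. A surface in $X$ isomorphic to $\PP^2$ lies in a fiber of the Iitaka fibration. The components of fibers, other than the exceptional planes, are abelian surfaces and resolutions of $E^2/\langle\omega\rangle$. So $\sigma$ permutes the exceptional planes. These are disjoint, so $\sigma P=P$.

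Let $X^\circ$ be the complement of these planes. The subgroup $\pi_1(E^2)$ of $\pi_1(X^\circ)$ comes from a general fiber of the Iitaka fibration, so $\sigma$ preserves it. Its centralizer is the index $3$ subgroup $\pi_1(B) \times \pi_1(E^2)$. Therefore $\sigma$ lifts to the complement of the fixed points in $B \times E^2$. The lift extends to an automorphism of $B \times E^2$, because this variety contains no rational curves.

This automorphism fixes $(0,0)$ and permutes the fibers above $B$. So it has the form
\[
(b,a) \longmapsto \bigl(\beta(b),\,g(a)+f(\beta(b))\bigr),
\]
where $\beta \in \Aut B_\C$ fixes $0$, the map $g$ is a group automorphism of $E^2$, and $f(0)=0$. It sends $B \times 0$ to the graph of $f$. Hence $\sigma x=df(v) \in \Lambda \times \Lambda$.
\end{proof}

By Lemma~\ref{L:orbit}, the closures in $P$ of the parabolas in Lemma~\ref{L:Eisenstein} are the required conics.

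\section{Higher dimension}

Let $X$ be one of the threefolds constructed above, and let $0 \le k \le n-3$. Let $Y$ be a product of $k$ curves of genus at least $2$ and $n-3-k$ elliptic curves, all over $\Q$, with a rational point $y$. Choose the former of genus greater than the dimension of the Albanese variety of $X$, and the latter not geometrically isogenous to any of its factors. Then every morphism $X_\C \to Y_\C$ is constant.

It follows that an automorphism of $(X \times Y)_\C$ sending $(x,y)$ into $Z_m \times \{y\}$ preserves $X \times \{y\}$. So the orbit of $(x,y)$ meets $Z_m \times \{y\}$ if and only if the orbit of $x$ meets $Z_m$. The variety $X \times Y$ has dimension $n$ and Kodaira dimension $\kappa(X)+k$, and its canonical class is nef if $K_X$ is. Section~\ref{S:blowups} provides $\kappa(X)=-\infty,0,1$, and Section~\ref{S:minimal} provides $\kappa(X)=1$ with $K_X$ nef. This proves Theorems \ref{T:conics} and~\ref{T:minimal}.

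\section{Decidability}

In this section we prove Theorem~\ref{T:decidable}. Let $n=\dim X$ and $G=\Aut X$, and let $G^0$ be the identity component of $G$. If $X$ is of general type, then $G$ is finite and there is nothing to prove. So assume that the Kodaira dimension is $n-1$.

\begin{lemma}\label{L:small orbits}
The group $G$ has an abelian subgroup of finite index, the group $G/G^0$ is finitely generated, and the closure of $Gx$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Let $\phi \colon X \dashrightarrow W$ be the map defined by $|lK_X|$ for $l$ sufficiently large and divisible. The image of $G$ in $\operatorname{GL}(H^0(X,lK_X))$ is finite \cite[Theorem 14.10]{Ue75}. The field $\C(X)$ is the function field of a genus $1$ curve over $\C(W)$; let $J$ be its Jacobian. Then a finite-index subgroup $G_1$ of $G$ preserves the fibers of $\phi$ and acts on this curve by translations. Thus $G_1 \subseteq J(\C(W))$ is abelian.

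By the Lang--N\'eron theorem \cite[Chapter 6]{La83}, either $J(\C(W))$ is finitely generated, or $J$ comes from an elliptic curve $J_0$ over $\C$ and $J(\C(W))/J_0(\C)$ is finitely generated. In the second case, $J_0$ acts rationally on $X$. The graphs of the elements of $G_1 \cap J_0(\C)$ then have bounded degree, so these elements lie in finitely many components of $G$. In both cases, $G/G^0$ is finitely generated.

Choose a smooth pointed curve $(C,0)$ and a morphism $\gamma \colon C \to X$ with $\gamma(0)=x$, such that for general $c$ the map $\phi$ is defined at $\gamma(c)$ and its fiber through $\gamma(c)$ is one-dimensional. Let $\mathcal F \subset C \times X$ be the closure of this family of fibers over the generic point of $C$. Every component of $\mathcal F$ dominates $C$, so its fiber $\mathcal F_0$ has dimension at most $1$. For each $g \in G_1$, the graph of $g \circ \gamma$ lies in $\mathcal F$. Hence $G_1x \subseteq \mathcal F_0$, and $Gx$ lies in finitely many translates of $\mathcal F_0$.
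\end{proof}

Suppose first that $G^0x$ has positive dimension. Then $Gx$ is a union of one-dimensional $G^0$-orbits inside a finite union of curves. So it is a fixed constructible set, and elimination theory decides whether $Z$ meets it.

Otherwise $G^0$ fixes $Gx$ pointwise. By Lemma~\ref{L:small orbits}, $Gx$ is then a finite union of orbits of a finitely generated abelian subgroup $\Gamma \subseteq G$. After passing to a subgroup of finite index, we may assume that $\Gamma$ preserves each irreducible curve in the closure of $Gx$. We may also assume that it acts on the normalization of each such curve either trivially or through a connected one-dimensional algebraic group.

Thus $Gx$ is the union of a finite set and finitely many sets $\nu(\Lambda)$, where $\nu \colon H \to X$ is a morphism, $H$ is $\G_a$, $\G_m$, or an elliptic curve, and $\Lambda \subset H(\C)$ is a finitely generated subgroup. These data do not depend on $Z$. We take $K$ large enough to define them, and build them into the algorithm.

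Given $Z$, test the finite set, and compute each $\nu^{-1}(Z)$. If it is all of $H$, then $Z$ meets the orbit. Otherwise it is finite, and we compute its $K$-points by expanding its equations in a basis for the $K$-span of their coefficients and factoring. It remains to decide whether a given $y \in H(K)$ lies in $\Lambda$.

If $H=\G_a$, this is linear algebra over $\Z$. If $H$ is an elliptic curve, then $H(K)$ is finitely generated \cite[Chapter 6]{La83}. Express $y$ in terms of fixed generators by search, and again use linear algebra. If $H=\G_m$, fix a finitely generated ring $A \subset K$ with $\Lambda \subseteq A^\times$. Gr\"obner bases over $\Z$ decide whether $y$ and $y^{-1}$ lie in $A$. If they do, proceed as for an elliptic curve, using that $A^\times$ is finitely generated \cite[Chapter 2]{La83}.

This proves Theorem~\ref{T:decidable}, and with it Theorem~\ref{T:main}.

\end{document}
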